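\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ADM}{\textnormal{ADM}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A direct construction of charged extensions]{A direct construction of charged extensions of minimal Bartnik data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alaee, Cabrera Pacheco, and Cederbaum showed that suitable minimal charged Bartnik data have extensions which are Reissner--Nordstr\"om outside a compact set and nearly saturate the charged Riemannian Penrose inequality. We give a short, self-contained proof of their theorem. The whole extension is given by one formula in the area radius coordinate, and the dominant energy condition becomes a linear first order inequality for a function of one variable. A single cutoff function then replaces the bending, gluing, and mollification arguments.
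\end{abstract}

\maketitle

\section{Introduction and results}

Bartnik's quasi-local mass~\cite{Bartnik89} assigns to a $2$-sphere $\Sigma$, with a metric $g$ and a function $H$, the infimum of the ADM masses of its admissible extensions. These are asymptotically flat $3$-manifolds of non-negative scalar curvature whose boundary is outer-minimizing, is isometric to $(\Sigma,g)$, and has mean curvature $H$. If $H\equiv0$, the Riemannian Penrose inequality~\cite{HI} bounds the infimum from below by $\sqrt{|\Sigma|_g/16\pi}$. Mantoulidis and Schoen~\cite{MS} proved that the infimum equals this bound whenever
\[
\lambda_1(g):=\lambda_1\bigl(-\Delta_g+K(g)\bigr)>0,
\]
where $K(g)$ is the Gaussian curvature and $\lambda_1$ stands for the lowest eigenvalue.

In Einstein--Maxwell theory, an extension $(M,\g)$ also carries a divergence-free electric field $E$ of prescribed charge, and its scalar curvature must satisfy $R(\g)\geq2|E|_\g^2$. Alaee, Cabrera Pacheco, and Cederbaum~\cite{ACC} introduced the corresponding charged Bartnik mass $\m_B^{CH}$ and obtained the following result. The full statements are Theorem~\ref{thm-main} and Corollary~\ref{coro-mass} below.

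\begin{thm*}[\cite{ACC}]
Let $g_o$ be a metric of area $4\pi r_o^2$ on $\Sigma\cong\bS^2$, and let $\kappa$ be the infimum of $\lambda_1$ along a path of metrics with fixed area form from $g_o$ to a round metric. Let $Q\in\R$ satisfy $Q^2<r_o^2$ and $\kappa>Q^2/r_o^4$. Then, for every
\[
m>m_o:=\frac12\left(r_o+\frac{Q^2}{r_o}\right),
\]
the data $(\Sigma,g_o,H\equiv0,Q)$ have an admissible extension which is Reissner--Nordstr\"om of mass $m$ outside a compact set. Consequently, $\m_B^{CH}(\Sigma,g_o,0,Q)=m_o$.
\end{thm*}

The proof in~\cite{ACC} follows the scheme of~\cite{MS}. One builds a collar and estimates the charged Hawking mass of its far end from above and from below. One then bends a Reissner--Nordstr\"om manifold to make the energy condition strict on an annulus, joins the two pieces by a concave $C^{1,1}$ bridge, and mollifies. A collar followed by a gluing procedure is also the method of the generalization~\cite{CCGP} and of the recent works~\cite{CH,MW}.

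Our purpose is to prove the theorem without these steps. We write the entire extension as
\[
\g=\frac{r\,u^2}{W(r)}\,dr^2+r^2h_r,\qquad E=\frac{Q}{r^2}\,\nu,\qquad r>r_o,
\]
where $h_r$ runs through the rescaled path and $\nu$ is the unit normal of the level sets of $r$. Once $h_r$ and $u$ are fixed, the energy condition is a \emph{linear first order} inequality for $W$. It holds for the line $\delta(r-r_o)$ if $\delta>0$ is small, and this choice produces a minimal boundary at $r=r_o$. The assumption $m>m_o$ says that the Reissner--Nordstr\"om horizon radius $r_+$ exceeds $r_o$, so we can traverse the path before $r$ reaches $r_+$. Just beyond $r_+$, the Reissner--Nordstr\"om profile $r-2m+Q^2/r$ lies below the line. If we switch from the line to this profile there, the derivative of the cutoff function enters the inequality with the favorable sign, and the construction is finished. The only fact it takes from the theory of elliptic equations is the existence of a positive first eigenfunction on a closed surface.

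\begin{remark*}
Several ingredients come from earlier work. Paths with fixed area form, and the use of a large multiple of a first eigenfunction as lapse, are due to Mantoulidis and Schoen~\cite{MS}; Chau and Martens~\cite{CM} let the multiple vary along the collar. The electric field is the one used in~\cite{ACC}. Metrics $N^2dr^2+r^2h_r$ in which the path is traversed on a short $r$-interval were used by Miao and Xie~\cite{MX} and by Miao and Piubello~\cite{MP}, building on~\cite{Bartnik93,ST}. Those two papers also avoid gluing. They treat uncharged data of positive or non-negative Gaussian curvature, and they find $N$ by solving a nonlinear parabolic equation, so the end is not prescribed exactly. Finally, it is classical that in rotational symmetry the energy condition expresses monotonicity of the (charged) Hawking mass in the area radius; see~\cite{LS,DK}. What we add is the explicit choice of $W$, by which one formula covers the whole manifold from the horizon to the exact Reissner--Nordstr\"om end.
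\end{remark*}

Section~\ref{sec-data} fixes the terminology. In Section~\ref{sec-ansatz} we compute the curvature of the metrics above, and in Section~\ref{sec-minimal} we prove the theorem.

\section{Time-symmetric initial data with an electric field}\label{sec-data}

An \emph{electrically charged Riemannian manifold} $(M,\g,E)$ consists of a smooth, connected Riemannian $3$-manifold, here with compact boundary, and a smooth vector field. The \emph{dominant energy condition} is the inequality $R(\g)\geq2|E|_\g^2$. We call $(M,\g,E)$ \emph{asymptotically flat} if the complement of a compact set is diffeomorphic to the exterior of a ball in $\R^3$, with $\g_{ij}-\delta_{ij}=O_2(|x|^{-1})$, $E=O_1(|x|^{-2})$, and $R(\g)$ integrable. The \emph{charge} of a closed surface $S$ with outward unit normal $\nu$ is $\frac1{4\pi}\int_S\g(E,\nu)\,dA$. If $\dv_\g E=0$, all surfaces homologous to $\pr M$ have the same charge, the \emph{total charge}.

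Let $g_*$ be the round metric of area $4\pi$. For $m>|Q|$, put
\begin{equation}\label{eq-Wm}
W_m(r):=r-2m+\frac{Q^2}{r},
\end{equation}
and let $r_+:=m+\sqrt{m^2-Q^2}$ be the largest zero of $W_m$. The \emph{spatial Reissner--Nordstr\"om manifold} of mass $m$ and charge $Q$ is $(r_+,\infty)\times\bS^2$ with
\begin{equation}\label{eq-RN}
\g_{m,Q}=\frac{r}{W_m(r)}\,dr^2+r^2g_*,\qquad E_{m,Q}=\frac{Q}{r^2}\sqrt{\frac{W_m(r)}{r}}\;\pr_r .
\end{equation}
Its end is asymptotically flat with ADM mass $m$.

\subsection{The charged Bartnik mass}
Following~\cite{ACC}, \emph{minimal charged Bartnik data} $(\Sigma\cong\bS^2,g_o,H\equiv0,Q)$ are given by a smooth metric $g_o$ and a real number $Q$. An \emph{admissible extension} of such data is an asymptotically flat $(M,\g,E)$ which satisfies the dominant energy condition, has $\dv_\g E=0$ and total charge $Q$, and whose boundary is minimal, isometric to $(\Sigma,g_o)$, and \emph{outer-minimizing}. The last condition means that no surface enclosing $\pr M$ has smaller area. The \emph{charged Bartnik mass} $\m_B^{CH}(\Sigma,g_o,0,Q)$ is the infimum of the ADM masses of all admissible extensions.

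As in~\cite{ACC}, the lower bound for $\m_B^{CH}$ comes from the charged Riemannian Penrose inequality, which plays no role in the construction of extensions. For connected horizons it is due to Jang~\cite{Jang} and Huisken--Ilmanen~\cite{HI}. We quote the version of Khuri, Weinstein, and Yamada.

\begin{thm}[{\cite[Theorem 1.1]{KWY}}]\label{thm-RPI}
Let $(M,\g,E)$ be asymptotically flat, with $R(\g)\geq2|E|_\g^2$, $\dv_\g E=0$, and total charge $Q$. If $\pr M$ is an outermost minimal surface of area $4\pi\rho^2$ and $\rho\geq|Q|$, then
\[
m_{\ADM}(M,\g)\geq\frac12\left(\rho+\frac{Q^2}{\rho}\right).
\]
\end{thm}

\section{Extensions in the area radius coordinate}\label{sec-ansatz}

The hypothesis of the theorem refers to a path of metrics of the following kind.

\begin{definition}\label{def-path}
A \emph{rounding path} for a metric $g_o$ on $\Sigma\cong\bS^2$ is a smooth path of metrics $\{g(t)\}_{0\leq t\leq1}$ such that
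\begin{enumerate}[(i)]
\item $g(0)=g_o$ and $g(1)$ is round, and
\item $\tr_{g(t)}g'(t)=0$, that is, the area form of $g(t)$ does not depend on $t$.
\end{enumerate}
Its \emph{threshold} is $\kappa:=\inf_{t\in[0,1]}\lambda_1(g(t))$.
\end{definition}

The paths allowed in~\cite[Theorem 5.1]{ACC} are rounding paths which are also constant near $t=1$. We will not need this extra property.

\begin{remark}\label{rem-path}
The path is part of the hypothesis, so its existence is not needed for the proof. For completeness, we recall from~\cite{MS} why every $g_o$ with $\lambda_1(g_o)>0$ has a rounding path with $\kappa>0$. By uniformization, write $g_o=e^{2w}g_*$. Let $\tilde g(t):=f_tg_*$ with $f_t:=c(t)e^{2(1-t)w}$, where the constant $c(t)$ makes the area equal to that of $g_o$. The quadratic form of $-\Delta_{\tilde g(t)}+K(\tilde g(t))$ is
\[
\int_\Sigma\Bigl(|d\varphi|^2_{g_*}+\bigl(1-(1-t)\Delta_{g_*}w\bigr)\varphi^2\Bigr)dA_{g_*}.
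\]
It is affine in $t$, and it dominates a positive multiple of $\int_\Sigma\varphi^2dA_{g_*}$ at $t=0$ and at $t=1$. Hence $\inf_t\lambda_1(\tilde g(t))>0$. Now use Moser's argument~\cite{Moser}. Since $\pr_tf_t$ has mean zero, $\Delta_{g_*}\psi_t=-\pr_tf_t$ has a unique solution of mean zero. The flow $\Phi_t$ of $f_t^{-1}\nabla^{g_*}\psi_t$ satisfies $\pr_t\Phi_t^*(f_t\,dA_{g_*})=\Phi_t^*\bigl((\pr_tf_t+\Delta_{g_*}\psi_t)\,dA_{g_*}\bigr)=0$. Thus $g(t):=\Phi_t^*\tilde g(t)$ is a rounding path with $\kappa>0$.
\end{remark}

The next lemma contains the one curvature computation we need. A prime denotes $\pr_r$, and $\Sigma_r:=\{r\}\times\Sigma$.

\begin{lemma}\label{lemma-ansatz}
Let $I\subset(0,\infty)$ be an interval, and let $\{h_r\}_{r\in I}$ be a smooth family of metrics on $\Sigma$ with a common area form $d\sigma$ of total area $4\pi$. Let $u\colon I\times\Sigma\to\R$ and $W\colon I\to\R$ be smooth and positive, and let $Q\in\R$. On $I\times\Sigma$, define
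\begin{equation}\label{eq-ansatz}
\g:=\frac{r\,u^2}{W}\,dr^2+r^2h_r,\qquad E:=\frac{Q}{r^2}\,\nu,
\end{equation}
where $\nu:=\pr_r/|\pr_r|_\g$. Then $\dv_\g E=0$, and every $\Sigma_r$ has charge $Q$ and positive mean curvature. The dominant energy condition holds if and only if
\begin{equation}\label{eq-DEC}
W'+BW\leq u\,L_ru,
\end{equation}
where
\[
L_r:=-\Delta_{h_r}+K(h_r)-\frac{Q^2}{r^2},\qquad B:=\frac r8\,|h_r'|^2_{h_r}-\frac{2u'}{u}.
\]
\end{lemma}

\begin{proof}
Put $N:=u\sqrt{r/W}$, so that $\nu=N^{-1}\pr_r$. Contracting the volume form $Nr^2\,dr\wedge d\sigma$ with $E$ gives the closed form $Q\,d\sigma$. Hence $\dv_\g E=0$ and $\Sigma_r$ has charge $Q$.

The second fundamental form of $\Sigma_r$ is $A=N^{-1}\bigl(rh_r+\frac12r^2h_r'\bigr)$, and $h_r'$ is trace-free because the area form is fixed. Therefore
\[
H=\frac{2}{rN}>0,\qquad |A|^2=\frac1{N^2}\left(\frac{2}{r^2}+\frac14|h_r'|^2_{h_r}\right).
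\]
Eliminating $\operatorname{Ric}(\nu,\nu)$ between the variation formula $H'=-\Delta_{\Sigma_r}N-(|A|^2+\operatorname{Ric}(\nu,\nu))N$ and the Gauss equation $R(\g)=2K_{\Sigma_r}+2\operatorname{Ric}(\nu,\nu)-H^2+|A|^2$, we obtain
\begin{align*}
R(\g)&=2\left(K_{\Sigma_r}-\frac{\Delta_{\Sigma_r}N}{N}\right)-\left(\frac{2H'}{N}+H^2+|A|^2\right)\\
&=\frac{2}{r^2}\left(K(h_r)-\frac{\Delta_{h_r}u}{u}\right)-\frac{2}{r^2}\left(\frac{r}{N^2}\right)'-\frac{|h_r'|^2_{h_r}}{4N^2}.
\end{align*}
Since $r/N^2=W/u^2$ and $|E|^2_\g=Q^2/r^4$, this reads
\[
R(\g)-2|E|^2_\g=\frac{2}{r^2u^2}\bigl(u\,L_ru-W'-BW\bigr).\qedhere
\]
\end{proof}

\section{Extensions of minimal data}\label{sec-minimal}

We can now prove~\cite[Theorem 5.1]{ACC}.

\begin{thm}\label{thm-main}
Let $(\Sigma\cong\bS^2,g_o,H\equiv0,Q)$ be minimal charged Bartnik data of area $4\pi r_o^2$, and let $\{g(t)\}$ be a rounding path for $g_o$ with threshold $\kappa$. Assume that
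\[
Q^2<r_o^2\qquad\text{and}\qquad\kappa>\frac{Q^2}{r_o^4},
\]
and let
\[
m>m_o:=\frac12\left(r_o+\frac{Q^2}{r_o}\right)=\sqrt{\frac{|\Sigma|_{g_o}}{16\pi}}+\sqrt{\frac{\pi}{|\Sigma|_{g_o}}}\,Q^2 .
\]
Then $m>|Q|$, and there is an asymptotically flat $(M,\g,E)$ with $R(\g)\geq2|E|_\g^2$, $\dv_\g E=0$, and total charge $Q$, which has the following properties.
\begin{enumerate}[(i)]
\item The boundary $\pr M$ is isometric to $(\Sigma,g_o)$. It is totally geodesic, hence minimal.
\item Outside a compact set, $\g$ and $E$ are the metric and the electric field of the spatial Reissner--Nordstr\"om manifold of mass $m$ and charge $Q$.
\item $M$ is foliated by spheres which start at $\pr M$, have positive mean curvature in the interior, and are the coordinate spheres in the region described in (ii).
\end{enumerate}
\end{thm}

\begin{proof}
We have $m>m_o\geq|Q|$ by the inequality of arithmetic and geometric means. As $W_m(r_o)=2(m_o-m)<0$, the largest zero $r_+$ of $W_m$ satisfies $r_+>r_o$. Also,
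\begin{equation}\label{eq-slope}
W_m'(r)=1-\frac{Q^2}{r^2}\geq1-\frac{Q^2}{r_o^2}>0\qquad\text{for }r\geq r_o.
\end{equation}
We will apply Lemma~\ref{lemma-ansatz} with $I=(r_o,\infty)$.

\medskip
\noindent\emph{Step 1: Choice of $h_r$ and $u$.}
Fix $r_1\in(r_o,r_+)$ and a smooth function $\tau\colon[r_o,\infty)\to[0,1]$ with $\tau(r_o)=0$ and $\tau=1$ on $[r_1,\infty)$. Set
\[
h_r:=r_o^{-2}g(\tau(r)).
\]
These metrics have a common area form of total area $4\pi$. For $r\geq r_1$ they all equal the same round metric, which we identify with $g_*$.

For each $a\in[r_o,r_1]$, the lowest eigenvalue of $L_a$ is at least $r_o^2\kappa-Q^2/r_o^2>0$. A positive first eigenfunction $\varphi$ of $L_a$ thus satisfies $L_a\varphi>0$. Since $\Sigma$ is compact, $L_r\varphi>0$ for all $r$ in a relatively open neighborhood of $a$ in $[r_o,r_+)$. Cover $[r_o,r_1]$ by finitely many such neighborhoods $U_1,\dots,U_k$, with corresponding functions $\varphi_1,\dots,\varphi_k$. On $U_0:=(r_1,\infty)$, take $\varphi_0:=1$, for which $L_r\varphi_0=W_m'>0$. Let $\{\eta_j\}$ be a smooth partition of unity on $[r_o,\infty)$ subordinate to $\{U_j\}$, and put
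\[
u(r,x):=\sum_{j=0}^k\eta_j(r)\varphi_j(x).
\]
The operator $L_r$ is linear and contains no $r$-derivatives, so $u>0$ and $L_ru>0$ on $[r_o,\infty)\times\Sigma$. Moreover,
\begin{equation}\label{eq-outside}
h_r=g_*,\qquad u=1,\qquad B=0,\qquad u\,L_ru=W_m'\qquad\text{for }r\geq r_+.
\end{equation}

\medskip
\noindent\emph{Step 2: Choice of $W$.}
By~\eqref{eq-slope}, \eqref{eq-outside}, and compactness of $[r_o,r_+]\times\Sigma$, the function $u\,L_ru$ has a positive lower bound on $[r_o,\infty)\times\Sigma$, and $1+(r-r_o)B$ is bounded there. Hence, for sufficiently small $\delta>0$, the line $\ell(r):=\delta(r-r_o)$ satisfies
\begin{equation}\label{eq-line}
\ell'+B\ell=\delta\bigl(1+(r-r_o)B\bigr)\leq u\,L_ru\qquad\text{on }[r_o,\infty)\times\Sigma .
\end{equation}
In particular, $\ell'\leq W_m'$ for $r\geq r_+$.

Since $W_m(r_+)=0<\ell(r_+)$, there is $r_2>r_+$ with $W_m<\ell$ on $[r_+,r_2]$. Let $\chi$ be a smooth non-decreasing function with $\chi=0$ for $r\leq r_+$ and $\chi=1$ for $r\geq r_2$, and define
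\[
W:=(1-\chi)\,\ell+\chi\,W_m .
\]
Then $W>0$ on $(r_o,\infty)$, because $\ell>0$ there and $W_m>0$ on $(r_+,\infty)$. For $r\leq r_+$ we have $W=\ell$, so~\eqref{eq-DEC} follows from~\eqref{eq-line}. For $r\geq r_+$ we have
\begin{equation}\label{eq-cutoff}
W'=(1-\chi)\,\ell'+\chi\,W_m'+\chi'\,(W_m-\ell)\leq W_m',
\end{equation}
which is~\eqref{eq-DEC} in view of~\eqref{eq-outside}.

Define $\g$ and $E$ on $(r_o,\infty)\times\Sigma$ by~\eqref{eq-ansatz}. By Lemma~\ref{lemma-ansatz}, the dominant energy condition holds, $\dv_\g E=0$, and the spheres $\Sigma_r$ have charge $Q$ and positive mean curvature. For $r\geq r_2$, formula~\eqref{eq-ansatz} is exactly~\eqref{eq-RN}.

\medskip
\noindent\emph{Step 3: The boundary.}
Substitute $r=r_o+s^2$ and let $M:=\{s\geq0\}\times\Sigma$. For small $s>0$ we have $W=\delta s^2$ and $dr^2=4s^2ds^2$, so
\[
\g=\frac{4r\,u^2}{\delta}\,ds^2+r^2h_r .
\]
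Thus $\g$ extends to a smooth Riemannian metric on $M$. The fields $\nu=\pr_s/|\pr_s|_\g$ and $E$ extend smoothly with it, and the energy condition and $\dv_\g E=0$ hold on $\pr M$ by continuity. The metric induced on $\pr M$ is $r_o^2h_{r_o}=g_o$. Since $\pr_s(r^2h_r)=2s\,(r^2h_r)'$ vanishes at $s=0$, the boundary is totally geodesic. This proves (i). The set $\{r\leq r_2\}\subset M$ is compact, so asymptotic flatness, (ii), and (iii) follow from Step~2.
\end{proof}

\begin{remark}
For $r\geq r_+$, the charged Hawking mass~\cite{DK} of $\Sigma_r$ equals $m-\frac12(W-W_m)$, and~\eqref{eq-cutoff} says that it is non-decreasing and reaches $m$ by $r=r_2$. The cutoff term in~\eqref{eq-cutoff} has a sign, so there is no error to be absorbed by a strict inequality. This is why the Reissner--Nordstr\"om manifold does not have to be bent. Note also that $r_2$ can be taken as close to $r_+$ as we wish.
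\end{remark}

\begin{coro}\label{coro-mass}
If $(\Sigma,g_o,H\equiv0,Q)$ satisfies the assumptions of Theorem~\ref{thm-main}, then
\[
\m_B^{CH}(\Sigma,g_o,0,Q)=\sqrt{\frac{|\Sigma|_{g_o}}{16\pi}}+\sqrt{\frac{\pi}{|\Sigma|_{g_o}}}\,Q^2 .
\]
\end{coro}

\begin{proof}
In the manifolds just constructed, $\dv_\g\nu$ is the mean curvature of the leaves, so it is non-negative. Let a surface $S$ with outward unit normal $n$ enclose $\pr M$, and let $\Omega$ be the region between them. Then
\[
|S|\geq\int_S\g(\nu,n)\,dA=|\pr M|+\int_\Omega\dv_\g\nu\,dV\geq|\pr M|.
\]
So these extensions are admissible, and letting $m\searrow m_o$ gives $\m_B^{CH}\leq m_o$.

Conversely, in any admissible extension the outermost minimal surface (see~\cite[Section~4]{HI}) encloses the outer-minimizing boundary. Its area is therefore $4\pi\rho^2$ with $\rho\geq r_o>|Q|$. Apply Theorem~\ref{thm-RPI} to its exterior. Since $\rho+Q^2/\rho$ is increasing for $\rho>|Q|$, we get $m_{\ADM}\geq m_o$.
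\end{proof}

\end{document}
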